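\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Bp}{\mathbb{B}^+_{\mathrm{dR}}}
\newcommand{\Bd}{\mathbb{B}_{\mathrm{dR}}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\nvsp}{\mathrm{non\text{-}vsp}}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{subsubsection}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
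\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[Cohomological smoothness via homogeneous spaces]{Cohomological smoothness for moduli of local shtukas with one leg via homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an infinite level moduli space of local shtukas with one leg and fixed determinant is the space of sections of a homogeneous space over the Fargues--Fontaine curve. The tangent bundle of a homogeneous space is a quotient of a Lie algebra, so the hypothesis of the Fargues--Scholze Jacobian criterion can be checked in a few lines. This gives a short proof of Howe's theorem that EL Rapoport--Zink spaces with fixed determinant are cohomologically smooth away from their very special points. The proof works unchanged for every reductive group and every cocharacter, and so also proves Howe's general conjecture.
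\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $E$ of $\Qp$, a connected reductive group $G$ over $E$, and a completed algebraic closure $\Cp=\overline{E}^\wedge$. An element $b\in G(\breve E)$ and a conjugacy class $[\mu]$ of cocharacters of $G_{\overline E}$ determine a diamond $\M_{b,[\mu]}$, the infinite level moduli of local shtukas with one leg \cite[Lecture 23]{SW}. Its points are the modifications of type $[\mu]$ between the trivial $G$-bundle and the bundle $\mc E_b$ on the Fargues--Fontaine curve. We always regard it over $\Spd\Cp$. It has two period maps, $\pi_\Hdg$ and $\pi_\HT$, with values in the $\Bp$-affine Grassmannian of $G$.

Ivanov and Weinstein \cite{IW} discovered that large parts of such spaces can be cohomologically smooth once the determinant is fixed. They treated basic Rapoport--Zink spaces of EL type, by means of the Jacobian criterion of Fargues and Scholze \cite{FS}. Howe \cite{Howe} extended their theorem to all Rapoport--Zink spaces of EL type, using his theory of inscribed $v$-sheaves \cite{HoweInsc}, and formulated a conjecture for arbitrary $(G,b,[\mu])$. Here we give a direct proof of Howe's theorem. It makes no use of the EL hypothesis, and therefore proves the conjecture too.

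\subsection{The conjecture and the theorem}

\subsubsection{}\label{sss.vsp}
Write $\det:G\to G^\ab=G/G^\der$ for the projection. Let $\tau$ be a $\Cp$-point of $\M_{\det(b),[\det\circ\mu]}$, and let $\M^\tau\subseteq\M_{b,[\mu]}$ be the locus of modifications with determinant $\tau$. As in \cite{Howe}, a rank one geometric point $z\in\M^\tau(C)$ is called \emph{very special} if it is a non-isolated point of
\[ F_z=\{z'\in\M^\tau(C)\;:\;\pi_\Hdg(z')=\pi_\Hdg(z)\text{ and }\pi_\HT(z')=\pi_\HT(z)\}. \]
This set lies in the free orbit $z\cdot G^\der(E)$, from which it inherits the $p$-adic topology. Let $\M^{\tau,\nvsp}$ be the locus of points of $\M^\tau$ whose rank one generalization is not very special.

\begin{theorem}[see Corollary \ref{cor.main}]\label{thm.main}
For all $G$, $b$, $[\mu]$ and $\tau$, the locus $\M^{\tau,\nvsp}$ is open in $\M^\tau$ and cohomologically smooth over $\Spd\Cp$.
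\end{theorem}

The smoothness assertion is \cite[Conjecture 1.1.4]{Howe}, and its EL case is the main theorem \cite[Theorem 1.1.5]{Howe} of that paper; see \S\ref{s.EL}. Openness is also proved in \cite{Howe}, and we obtain it again along the way. We know of no earlier proof of the general conjecture.

\subsection{Homogeneous spaces and proof strategy}

The Jacobian criterion concerns the space of sections of a smooth quasi-projective scheme $Z$ over the Fargues--Fontaine curve $X$. To apply it, one must find a $Z$ whose space of sections is $\M^\tau$, and then decide for which sections $s$ the bundle $s^*T_{Z/X}$ has positive slopes. In \cite[\S5]{IW}, $Z$ is built from a bundle of linear maps, by a construction particular to the EL case. The proof in \cite{Howe} uses the same $Z$ but reaches its tangent bundle indirectly. It imports from \cite{HoweInsc} the tangent bundle of an inscribed version of $\M_{b,[\mu]}$ and the derivatives of the period maps. It then matches two inscribed structures on $\M^\tau$, and uses a theorem of Le Bras to return from Banach--Colmez spaces to vector bundles.

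Our observation is that ``having type $[\mu]$'' means lying in a single double coset, so $Z$ should be a single orbit. Let $\mc K$ be the group scheme over $X$ of pairs consisting of an automorphism of $\mc E_b$ and an automorphism of the trivial bundle with the same determinant. Choose one point of $\M^\tau$, let $\mc H\subseteq\mc K$ be the closure of its generic stabilizer, and put
\[ Z=\mc K/\mc H. \]
The sections of $Z$ are the points of $\M^\tau$, by Hensel's lemma and gluing (Proposition \ref{prop.sections}). Each $s^*T_{Z/X}$ is a quotient of $\Lie\mc K$, from which we read off that $\Hom(s^*T_{Z/X},\mc O)$ is the Lie algebra of infinitesimal automorphisms of the modification (Proposition \ref{prop.tangent}). This Lie algebra is nonzero exactly at the very special points (Lemma \ref{lemma.vsp}).

Like both earlier proofs, ours takes the Jacobian criterion as given. The other inputs are foundational facts about the curve, diamonds, and group schemes, which are recalled where they are used. The proof of Theorem \ref{thm.main} uses no result of \cite{IW}, \cite{Howe}, or \cite{HoweInsc}.

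\begin{remark}
Several ideas here come from earlier work. The plan of applying the Jacobian criterion to $\M^\tau$, and of detecting bad points by sections of the cotangent bundle, is due to Ivanov and Weinstein. The bundle that we find in Proposition \ref{prop.tangent} is Howe's $\mc E^\circ_{\max}$, and our use of the Killing form and of the $p$-adic exponential follows \cite[\S2]{Howe}. Near the leg, $\mc H$ and $Z$ are variants of the interpolating group scheme of Drinfeld and Gaitsgory and of its homogeneous space, which they relate to the Vinberg semigroup \cite[Appendices C and D]{DG}. Quasi-projectivity of $Z$ is proved by Chevalley's classical argument, as in the appendix of \cite{PZ}. What we add is the realization of $\M^\tau$ as the space of sections of this homogeneous space.
\end{remark}

\section{Analysis of the very special locus}

In this section we recall the moduli problem and turn the definition of a very special point into a linear condition.

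\subsection{Setup}

\subsubsection{}
The letters $C$ and $C'$ denote complete algebraically closed extensions of $\Cp$. For $S=\Spa(R,R^+)$ affinoid perfectoid over $\Cp$, let $X_S$ be the schematic Fargues--Fontaine curve attached to $E$ and $S^\flat$. It does not depend on $R^+$. The untilt $S$ defines a Cartier divisor $\infty\subseteq X_S$, the completion along which is $\Bp(R)$, and we put $U_S=X_S\setminus\infty$. Fix $\mu\in[\mu]$ and a uniformizer $t$ of $\Bp(\Cp)$.

Recall that $X_C$ is a Dedekind scheme over $E$ with an ample line bundle, and that $H^0(X_C,\mc O)=E$. Every vector bundle on $X_C$ is a direct sum of stable bundles $\mc O(\lambda)$, and $\Hom(\mc O(\lambda),\mc O)\neq0$ exactly when $\lambda\le0$ \cite[\S II.2]{FS}. So for a vector bundle $T$ on $X_C$,
\begin{equation}\label{eq.slopes}
\text{all slopes of $T$ are positive}\iff\Hom(T,\mc O)=0.
\end{equation}

\subsubsection{}\label{sss.moduli}
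We view $\mc E_b$ as a right $G$-torsor over $X_S$, with its canonical trivialization over $\Bp(R)$. A modification between the trivial bundle and $\mc E_b$ is then a section $z\in\mc E_b(U_S)$, and it has an expansion $\hat z\in G(\Bd(R))$ at $\infty$. The set $\M_{b,[\mu]}(S)$ consists of those $z$ for which
\begin{equation}\label{eq.type}
\hat z\in G(\Bp)\,\mu(t)\,G(\Bp)
\end{equation}
holds at every geometric point of $S$. It is equivalent to ask that \eqref{eq.type} hold $v$-locally on $S$, because the Schubert cell is the $v$-sheaf orbit of $\mu(t)$ under $G(\Bp)$ \cite[Proposition VI.2.4]{FS}. Some conventions have $\mu^{-1}$ in place of $\mu$. This makes no difference, since $b$ and $\mu$ are arbitrary here. The period maps are
\[ \pi_\Hdg(z)=\hat z\,G(\Bp),\qquad \pi_\HT(z)=\hat z^{-1}G(\Bp). \]

Let $Y\subseteq\mc E_b|_{U_{\Cp}}$ be the preimage of the section $\tau$ under $\det:\mc E_b\to\mc E_{\det(b)}$. It is a $G^\der$-torsor over $U_{\Cp}$, and
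\[ \M^\tau(S)=\{z\in Y(U_S)\;:\;\text{\eqref{eq.type} holds at every geometric point of $S$}\}. \]
The map $\pi_\Hdg$ makes $\M_{b,[\mu]}$ a $\underline{G(E)}$-torsor over an open part of the Schubert cell \cite[Theorem III.2.4]{FS}, and $\M^\tau$ is closed in $\M_{b,[\mu]}$. In particular, $\M^\tau$ is a locally spatial diamond, separated and locally of finite $\operatorname{dim.trg}$ over $\Spd\Cp$.

\subsection{Fibers of the period maps}

Put $\mf g^\circ=\Lie G^\der$, an $E$-vector space. For $z\in\M^\tau(C)$, define
\[ \mf h_z=\{y\in\mf g^\circ\;:\;\Ad(\hat z)y\in\mf g^\circ\otimes_E\Bp(C)\}. \]
This subspace does not change when $C$ is enlarged.

\begin{lemma}\label{lemma.vsp}
The point $z$ is very special if and only if $\mf h_z\neq0$.
\end{lemma}

\begin{proof}
Any other point of $\M^\tau(C)$ is $z\gamma$ for a unique $\gamma\in G^\der(U_C)$. It has the same Hodge period as $z$ if and only if $\gamma$ has no pole at $\infty$, that is, $\gamma\in G^\der(X_C)=G^\der(E)$. Comparing Hodge--Tate periods as well, we get $F_z=z\cdot\Gamma$, where
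\[ \Gamma=\{\gamma\in G^\der(E)\;:\;\hat z\gamma\hat z^{-1}\in G(\Bp(C))\}. \]
Choose a closed embedding $G\subseteq\mathrm{SL}_n$ over $E$, and let
\[ A=\{u\in M_n(E)\;:\;\hat zu\hat z^{-1}\in M_n(\Bp(C))\}. \]
Then $\Gamma=G^\der(E)\cap A$ and $\mf h_z=\mf g^\circ\cap A$. The series $\exp$ and $\log$ give inverse homeomorphisms between a neighborhood of $0$ in $\mf g^\circ$ and a neighborhood of $1$ in $G^\der(E)$. Both preserve $A$, since $A$ is an $E$-subalgebra of $M_n(E)$ and hence closed. So $1$ is isolated in $\Gamma$ if and only if $0$ is isolated in the vector space $\mf h_z$, which means $\mf h_z=0$.
\end{proof}

\section{The homogeneous space}

In this section we construct $Z$, compute its sections and its tangent bundle, and deduce Theorem \ref{thm.main}.

\subsection{Setup}

We may assume that $\M^\tau$ is nonempty. Fix a field $C$ and a point $z_0\in\M^\tau(C)$. Write $X=X_C$ and $U=U_C$, and regard $\mc E_b$ and $Y$ over $X$ and $U$ respectively. We use the Jacobian criterion in the following form.

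\begin{theorem}[{Fargues--Scholze \cite[Definition IV.4.1, Theorem IV.4.2]{FS}}]\label{thm.jacobian}
Let $Z$ be a smooth quasi-projective $X$-scheme. The functor $\mc M_Z(S)=\Hom_X(X_S,Z)$ on affinoid perfectoid spaces over $C$ is a locally spatial diamond. The sections $s$ for which $s^*T_{Z/X}$ has only positive slopes at every geometric point form an open subdiamond $\mc M_Z^\sm$, and $\mc M_Z^\sm$ is cohomologically smooth over $\Spd C$.
\end{theorem}

\subsubsection{}
The statement in \cite{FS} concerns sections of the analytification of $Z$ over the adic curve. To compare the two, embed $Z$ as a locally closed subscheme of some $\mathbb P^m_X$. Write the ideals of $\overline Z$ and of $\overline Z\setminus Z$ as the images of maps $u$ and $v$ from vector bundles to $\mc O$. A section of $Z$ is then a line bundle quotient of $\mc O^{m+1}$ along which $u$ pulls back to zero and $v$ pulls back to a surjection. Such data are the same on the schematic and adic curves, because GAGA identifies their vector bundles and their cohomology, hence also their short exact sequences \cite[Proposition II.2.7]{FS}.

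By Beauville--Laszlo gluing \cite[Lemma 5.2.9]{SW}, vector bundles on $X_S$ are equivalent to pairs of vector bundles on $U_S$ and $\Spec\Bp(R)$ identified over $\Bd(R)$. Vanishing and surjectivity of a map can be checked on these two pieces. The same description of sections therefore gives
\begin{equation}\label{eq.glue}
Z(X_S)=Z(U_S)\times_{Z(\Bd(R))}Z(\Bp(R)),
\end{equation}
where all points are taken over $X$.

\subsection{Construction}

Let $\mc G_b$ be the automorphism group scheme of $\mc E_b$ over $X$. It is an inner form of $G_X$, so it has a determinant map to $G^\ab_X$. Over $\Bp$ it is identified with $G$, acting on the left. Put
\[ \mc K=\{(a,c)\in\mc G_b\times_XG_X\;:\;\det a=\det c\}. \]
This is a smooth affine group scheme over $X$, and $\mc K_U$ acts on $Y$ by $(a,c)\cdot y=ayc^{-1}$. The action is transitive because $Y$ is a $G^\der$-torsor. The stabilizer of $z_0$ is a closed subgroup of $\mc K_U$, isomorphic to $G_U$ by the second projection. Let $\mc H$ be its schematic closure in $\mc K$.

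\begin{lemma}\label{lemma.quotient}
The scheme $\mc H$ is a smooth subgroup of $\mc K$, and $Z:=\mc K/\mc H$ is a smooth quasi-projective $X$-scheme. The projection $\mc K\to Z$ is smooth and surjective, and the orbit map of $z_0$ identifies $Z_U$ with $Y$.
\end{lemma}

\begin{proof}
The scheme $\mc H$ is the closure of its generic fiber. As $X$ is Dedekind, it is therefore a flat subgroup scheme. It is smooth by Cartier's theorem, since all residue fields of $X$ have characteristic zero. The fppf quotient $Z$ by the free action of this group is an algebraic space, and $\mc K\to Z$ is an $\mc H$-torsor \cite[Tag 06PH]{Stacks}. Hence $Z$ is smooth and of finite type over $X$, and $Z_U=Y$ by transitivity. It remains to show that $Z$ is a quasi-projective scheme.

Let $\mc A$ be the $\mc O_X$-algebra of functions on $\mc K$, with $\mc K$ acting by right translation, and let $\mc I\subseteq\mc A$ be the ideal of $\mc H$. The group $\mc K$ is the twist by $\mc E_b$ of the $E$-group $K=G\times_{G^\ab}G$, where $G$ acts by conjugation on the first factor. Twisting the finite dimensional $(K\rtimes G)$-subrepresentations of $E[K]$ shows that $\mc A$ is a directed union of $\mc K$-stable vector bundles. Choose one of them, $\mc W$, so large that $\mc W'=\mc W\cap\mc I$ generates $\mc I$. Since $\mc W/\mc W'\subseteq\mc A/\mc I$ is torsion free, $\mc W'$ is a section of a Grassmann bundle $\mathrm{Grass}(\mc W)$.

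The stabilizer of $\mc W'$ is closed and contains the generic fiber of $\mc H$, so it contains $\mc H$. Conversely, suppose that a point $k$ of $\mc K$, with values in any $X$-scheme, stabilizes $\mc W'$. Then $f(k)=(kf)(1)=0$ for all local sections $f$ of $\mc W'$, so $k$ lies in $\mc H$. Thus $Z\to\mathrm{Grass}(\mc W)$ is a monomorphism of finite type. Being separated and quasi-finite, it is quasi-affine by Zariski's main theorem \cite[II.6.15]{Knutson}. So $Z$ is a quasi-projective $X$-scheme.
\end{proof}

\begin{proposition}\label{prop.sections}
Restriction of sections from $X_S$ to $U_S$ is an isomorphism $\mc M_Z\cong\M^\tau_C$.
\end{proposition}

\begin{proof}
Let $s_0\in Z(X)$ be the identity coset, which extends $z_0$. The restriction map $Z(X_S)\to Z(U_S)=Y(U_S)$ is injective, because $Z$ is separated and $U_S$ is schematically dense in $X_S$.

Suppose that $z$ is the restriction of a section $s$. To check \eqref{eq.type} we may take $R=C'$. Then $\Bp(C')$ is strictly henselian, so over this ring $s$ lifts along the smooth surjection $\mc K\to Z$, say $s=(a,c)\cdot s_0$. Hence $\hat z=a\hat z_0c^{-1}$ lies in the same double coset as $\hat z_0$. We obtain an injection of $v$-sheaves $\mc M_Z\to\M^\tau_C$.

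Surjectivity can be checked $v$-locally. Given $z\in\M^\tau_C(S)$, we may therefore assume that $\hat z=a\hat z_0c^{-1}$ with $a,c\in G(\Bp(R))$. Since $z$ and $z_0$ both have determinant $\tau$, we get $\det a=\det c$. So $(a,c)\cdot s_0$ is a point of $Z(\Bp(R))$ that agrees with $z$ over $\Bd(R)$. By \eqref{eq.glue}, $z$ extends to $X_S$.
\end{proof}

\subsection{Computation of the tangent bundle}

\begin{proposition}\label{prop.tangent}
Let $z\in\M^\tau_C(C')$, let $s:X_{C'}\to Z$ be the corresponding section, and put $T=s^*T_{Z/X}$. Then $\Hom(T,\mc O)\cong\mf h_z$.
\end{proposition}

\begin{proof}
The section $z$ trivializes the $G^\der$-torsor $Y$, and so identifies $T$ with $\mf g^\circ\otimes\mc O$ over $U_{C'}$. The completion of $T$ at $\infty$ becomes a lattice $\Lambda\subseteq\mf g^\circ\otimes\Bd(C')$. Because $\mc K\to Z$ is smooth, surjective, and equivariant, the derivative $\Lie\mc K\to T$ of the action along $s$ is surjective. From $a\hat zc^{-1}=\hat z\cdot(\hat z^{-1}a\hat z)c^{-1}$ we see that, at $\infty$, this derivative is
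\[ (x,y)\longmapsto\Ad(\hat z^{-1})x-y. \]
Here $x$ and $y$ run over the elements of $\Lie G\otimes\Bp(C')$ with equal central components. Those components cancel, and so
\[ \Lambda=L+\Ad(\hat z^{-1})L,\qquad\text{where }L=\mf g^\circ\otimes\Bp(C'). \]

A map $T\to\mc O$ is therefore the same as a map $\mf g^\circ\otimes\mc O\to\mc O$ on $X_{C'}$ whose expansion at $\infty$ takes $\Ad(\hat z^{-1})L$ into $\Bp(C')$. Let $\kappa$ be the Killing form of $\mf g^\circ$, which is nondegenerate and $G$-invariant. As $H^0(X_{C'},\mc O)=E$, the maps $\mf g^\circ\otimes\mc O\to\mc O$ are the forms $\kappa(y,-)$ with $y\in\mf g^\circ$. The lattice $L$ is self-dual for $\kappa$, hence so is $\Ad(\hat z^{-1})L$. The condition on $y$ is thus $y\in\Ad(\hat z^{-1})L$, which says that $y\in\mf h_z$.
\end{proof}

\begin{corollary}\label{cor.main}
The locus $\M^{\tau,\nvsp}$ is open in $\M^\tau$ and cohomologically smooth over $\Spd\Cp$.
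\end{corollary}

\begin{proof}
Identify $\M^\tau_C$ with $\mc M_Z$ by Proposition \ref{prop.sections}. By Lemma \ref{lemma.vsp}, Proposition \ref{prop.tangent}, and \eqref{eq.slopes}, the preimage of $\M^{\tau,\nvsp}$ in $\mc M_Z$ is exactly $\mc M_Z^\sm$. By Lemma \ref{lemma.quotient} and Theorem \ref{thm.jacobian}, this preimage is open and cohomologically smooth over $\Spd C$.

Both properties descend along the $v$-cover $\Spd C\to\Spd\Cp$. Openness descends because $|\M^\tau_C|\to|\M^\tau|$ is a quotient map \cite[Proposition 12.9]{ECD}. Cohomological smoothness is $v$-local on the target for maps that are separated, representable in locally spatial diamonds, and locally of finite $\operatorname{dim.trg}$ \cite[Proposition 23.15]{ECD}. These conditions hold by \S\ref{sss.moduli}.
\end{proof}

\section{The EL case}\label{s.EL}

In this section we spell out how the theorems of \cite{Howe} and \cite{IW} are contained in Corollary \ref{cor.main}.

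\subsection{Setup}

Take $E=\Qp$, and let $(B,V,H,[\mu])$ be an EL datum in the sense of \cite[\S2.2]{IW} and \cite[\S3.1]{Howe}. In particular, $V$ is a finite faithful module over a semisimple $\Qp$-algebra $B$, and $H$ is a $p$-divisible group over $\overline{\mathbb F}_p$ on which $B$ acts up to isogeny. The associated infinite level Rapoport--Zink space is $\M_{b,[\mu]}$, where $G=\mathrm{GL}_B(V)$ and $b$ describes the Frobenius on the Dieudonn\'e module of $H$. This group is connected and reductive, so Corollary \ref{cor.main} applies.

\begin{corollary}[{\cite[Theorem 1.1.5]{Howe}}]\label{cor.EL}
For every EL datum, basic or not, and every $\tau$, the map $\M^{\tau,\nvsp}\to\Spd\Cp$ is cohomologically smooth. \qed
\end{corollary}

\subsection{Very special points and endomorphisms}

A geometric point $z$ gives a $p$-divisible group up to isogeny with an action of $B$. By the Scholze--Weinstein classification \cite[Theorem 14.1.1]{SW}, its algebra $A_z$ of $B$-linear endomorphisms consists of the elements of $\End_B(V)$ that preserve the lattice $\hat z^{-1}(V\otimes\Bp)$. Let $F$ be the center of $B$. Since $\End_B(V)=F\oplus\mf g^\circ$ and $F\subseteq A_z$, we have $A_z=F\oplus\mf h_z$. By Lemma \ref{lemma.vsp}, $z$ is very special exactly when $A_z\neq F$. This recovers \cite[Lemma 3.3.1]{Howe}, and shows that for basic $b$ the smooth locus in Corollary \ref{cor.EL} is the non-special locus of \cite{IW}.

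\end{document}
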